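\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\proj}{proj}
\newcommand{\dd}{\mathbf d}
\newcommand{\bb}{\mathbf b}

\numberwithin{equation}{section}
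\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[Stable bricks over $E$-infinite algebras]{An elementary proof of the Second brick-Brauer--Thrall Conjecture for $E$-infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mousavand and Paquette have shown that an $E$-infinite algebra over an algebraically closed field has infinitely many bricks that share a dimension vector and are stable for a common weight. We give a short proof by linear algebra, valid over every infinite field. Suppose that a projective module $P_0$ has only finitely many quotients that are stable for the slope defined by $[P_0]-[P_1]$, and let $M$ be their direct sum. We show that any map $p\colon P_1\to P_0$ maximizing the rank of $\Hom_A(p,M)$ is presilting. The refined form of the theorem, for $\tau$-regular components, follows with the same bound on the dimension vector and the same explicit weight.
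\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

In this note, $k$ is an infinite field and $A$ is a finite-dimensional $k$-algebra. Modules are finite-dimensional left $A$-modules, and they are counted up to isomorphism. We write $\dim M$ for the dimension of $M$ over $k$. The dimension vector of $M$ lists its composition multiplicities, and dimension vectors are compared entry by entry.

\medskip

An \emph{integral weight} is an element $\theta=[P_0]-[P_1]$ of $K_0(\proj A)$. Its value on a module $M$ is
\[
 \theta(M)=\dim\Hom_A(P_0,M)-\dim\Hom_A(P_1,M),
\]
which depends only on the dimension vector of $M$. For instance, $\ell:=[A]$ has $\ell(M)=\dim M$. As in \cite{Ki}, we call $B\neq0$ \emph{$\theta$-stable} if $\theta$ vanishes on $B$ and is negative on all its nonzero proper submodules. A nonzero map between $\theta$-stable modules is invertible: its image $I$ has $\theta(I)\geq0$, with equality only if the map is injective, and $\theta(I)\leq0$, with equality only if the map is surjective. In particular, a $\theta$-stable module is a \emph{brick}, meaning that its endomorphisms form a division ring.

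\medskip

Whenever varieties are mentioned, we assume that $k$ is algebraically closed and that $A$ is given by a quiver with admissible relations. In that setting, $\rep(A,\dd)$ is the variety of modules of dimension vector $\dd$, and $\mathcal O_X$ is the orbit formed by the points isomorphic to $X$. With $\tau$ the Auslander--Reiten translation, an irreducible component $Z$ of $\rep(A,\dd)$ is \emph{$\tau$-regular} if the numbers
\[
 c(Z):=\min_{X\in Z}\,(\dim Z-\dim\mathcal O_X)
 \qquad\text{and}\qquad
 h(Z):=\min_{X\in Z}\,\dim\Hom_A(X,\tau X)
\]
agree. It is a \emph{brick component} if one of its points is a brick.

\medskip

Over any field, the \emph{$\tau$-tilting fan} of $A$ has one cone for each two-term presilting complex, spanned by the classes of its indecomposable summands. The hypothesis of the main theorem has two standard forms.

\begin{definition}\label{def:E}
The algebra $A$ is \emph{$E$-infinite} if one of the following holds.
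\begin{enumerate}
 \item Some rational vector of $K_0(\proj A)_{\mathbb R}$ lies outside the $\tau$-tilting fan.
 \item The field $k$ is algebraically closed, and some $\tau$-regular component $Z$ has $c(Z)>0$.
\end{enumerate}
\end{definition}

Over an algebraically closed field the two conditions are equivalent; see \cite[Section 1]{MP} and the references there. We treat each of them directly, so this equivalence is not needed. Our aim is a simple proof of the following result, which Mousavand and Paquette \cite[Theorem A]{MP} obtained for algebraically closed fields.

\begin{theoremA}
If $A$ is $E$-infinite, then infinitely many bricks of $A$ have the same dimension vector $\bb$ and are stable for the same integral weight $\theta$. In particular, $A$ has infinitely many bricks of one dimension.
\end{theoremA}

We also recover their sharper statement \cite[Theorem 3.1]{MP}, which bounds $\bb$, gives a formula for $\theta$, and produces a brick component without a dense orbit; see Theorem \ref{thm:components}.

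\medskip

The Second brick-Brauer--Thrall Conjecture predicts that an algebra with infinitely many bricks has infinitely many of one dimension. Theorem A confirms it, in its stable form, for $E$-infinite algebras. Before \cite{MP}, the theorem was known for $E$-tame algebras (see \cite{Pf}), and Asai \cite{As} had deduced from condition (i), over an algebraically closed field, the existence of infinitely many pairwise Hom-orthogonal bricks, with no bound on their dimensions. We refer to \cite{MP} for the history of the conjecture and for the consequences of Theorem A.

\medskip

We deduce both statements from one result on presentations. Fix projective modules $P_0$ and $P_1$, and put
\[
 H:=\Hom_A(P_1,P_0),\qquad \sigma:=[P_0]-[P_1],\qquad
 \mu(M):=\frac{\sigma(M)}{\dim M}\quad(M\neq0).
\]
A module $B\neq0$ is \emph{$\mu$-stable} if $\mu(L)<\mu(B)$ for all submodules $0\neq L\subsetneq B$. After clearing denominators, this says exactly that $B$ is stable for the integral weight
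\begin{equation}\label{eq:weight}
 \vartheta=(\dim B)\,\sigma-\sigma(B)\,\ell,
\end{equation}
which depends on $B$ only through its dimension vector. For $p\in H$ and a module $M$, set
\[
 X_p:=\coker p,\qquad
 p_M\colon\Hom_A(P_0,M)\longrightarrow\Hom_A(P_1,M),\quad u\longmapsto up.
\]
Following \cite{DF}, we call $p$ \emph{rigid} if $p_M$ is surjective for $M=X_p$.

\begin{theoremB}
Let $U$ be a nonempty Zariski-open subset of $H$, for example $U=H$. If no element of $U$ is rigid, then infinitely many $\mu$-stable modules occur as quotients of the modules $X_p$ with $p\in U$.
\end{theoremB}

The only earlier proof of Theorem A that we know of is the one in \cite{MP}. It attaches to each general $p$ the image of a nonzero map $X_p\to\tau X_p$ of least rank, and proves its stability with an Auslander--Reiten formula. The main work \cite[Lemma 2.2]{MP} is to show that no single module arises from a dense set of maps $p$. This is done by constructing an incidence variety, proving it irreducible, computing its dimension, and applying the theorem on the dimension of fibers.

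Here we choose one $p$ that maximizes the rank of one matrix, and show that it is rigid. The proofs of Theorem B, and of Theorem A under condition (i), use no Auslander--Reiten theory, no irreducibility or dimension of varieties, and no quoted result. Under condition (ii) we quote two standard facts, both also used in \cite{MP}, only to translate the hypothesis into that of Theorem B. Remark \ref{rem:direct} shows how to dispense with the deeper of the two.

\medskip

Several ideas are borrowed. The plan of looking for stable modules among the quotients of the $X_p$ and the weight \eqref{eq:weight} come from \cite{MP}, and our Lemma \ref{lem:induction} recasts the comparison of signs in \cite[Proposition 2.4]{MP} as an induction that does not involve $\tau$. Lemma \ref{lem:rank}, which removes the geometry, applies a classical observation going back to Flanders \cite{Fl}: if a matrix has maximal rank in a linear space of matrices, then every member of the space sends its kernel into its image.

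\section{Preparatory lemmas}\label{sec:prep}

Three properties of the maps $p_M$ follow at once from the definitions.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item The kernel of $p_M$ is $\Hom_A(X_p,M)$, and $\sigma(M)=\dim\ker p_M-\dim\coker p_M$.
 \item If $K\subseteq N$ is a submodule and $p_K$, $p_{N/K}$ are surjective, then so is $p_N$. This is the snake lemma, as the functors $\Hom_A(P_i,-)$ are exact.
 \item If $p$ is rigid, then the complex $P_1\xrightarrow{p}P_0$ is \emph{presilting}, that is, every $g\in H$ equals $ap+pb$ for some $a\in\End_A(P_0)$ and $b\in\End_A(P_1)$. Indeed, let $\pi\colon P_0\to X_p$ be the projection. Rigidity gives $\pi g=up$ for some $u$, and $u$ lifts as $u=\pi a$. Then $g-ap$ takes values in $\ker\pi=\im p$, so it lifts as $g-ap=pb$.
\end{enumerate}

The first lemma obtains surjectivity from maximality of rank. All it requires of $U$ is that a line through a point of $U$ has only finitely many points outside $U$.

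\begin{lemma}\label{lem:rank}
Let $U\subseteq H$ be open, let $M$ be a module, and let $p\in U$ maximize $\rk p_M$ on $U$. If a direct summand $N$ of $M$ is a quotient of $X_p$, then $p_N$ is surjective.
\end{lemma}

\begin{proof}
Choose an epimorphism $q\colon P_0\to N$ with $qp=0$, and let $f\in\Hom_A(P_1,N)$. As $P_1$ is projective, $f=qg$ for some $g\in H$. Regard $q$ and $f$ as maps into $M$. It is enough to show that $f\in\im p_M$, since we may then project from $M$ to $N$.

Suppose that $f\notin\im p_M$, and let $u_1p,\dots,u_rp$ be a basis of $\im p_M$. The $r+1$ vectors
\[
 u_1(p+tg),\ \dots,\ u_r(p+tg),\ f
\]
are linearly independent for $t=0$, so one of their maximal minors is a nonzero polynomial in $t$. Since $k$ is infinite, there is $t\neq0$ for which they are independent and $p+tg\in U$. But $f=t^{-1}q(p+tg)$, so all of them lie in the image of $(p+tg)_M$. This contradicts the maximality of $r$.
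\end{proof}

The second lemma says that rigidity can be tested on stable quotients.

\begin{lemma}\label{lem:induction}
Let $p\in H$. If $p_B$ is surjective for every $\mu$-stable quotient $B$ of $X_p$, then $p$ is rigid.
\end{lemma}

\begin{proof}
We show by induction on $\dim N$ that $p_N$ is surjective for every quotient $N$ of $X_p$. We may assume that $N$ is neither zero nor $\mu$-stable. Then some submodule $0\neq L\subsetneq N$ has $\mu(L)\geq\mu(N)$, and hence $\mu(L)\geq\mu(N/L)$, because $\mu(N)$ is a weighted average of $\mu(L)$ and $\mu(N/L)$.

The map $p_{N/L}$ is surjective by induction, and its kernel $\Hom_A(X_p,N/L)$ is nonzero. By (a), $\sigma(N/L)>0$. Therefore $\sigma(L)>0$, and (a) now yields a nonzero map $X_p\to L$. Let $K$ be its image. Both $K$ and $N/K$ are quotients of $X_p$ of dimension less than $\dim N$, so $p_N$ is surjective by induction and (b).
\end{proof}

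\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem B]
Suppose that only finitely many $\mu$-stable modules occur, and let $M$ be their direct sum. Choose $p\in U$ with $\rk p_M$ maximal. By Lemma \ref{lem:rank}, $p_B$ is surjective for every $\mu$-stable quotient $B$ of $X_p$. By Lemma \ref{lem:induction}, $p$ is rigid, contrary to the hypothesis.
\end{proof}

We next apply Theorem B to components. On a dense open subset of any component $Z$, the two terms of the minimal projective presentation are constant \cite[Corollary 2.2]{Pl}. We take these as $P_1$ and $P_0$, so that $\sigma$ is the generic $g$-vector of $Z$. The two facts announced in Section \ref{sec:intro} are the following.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
 \item For all $p$ and $M$, we have $\dim\coker p_M\geq\dim\Hom_A(M,\tau X_p)$, with equality if $p$ is a minimal presentation. This is due to Auslander and Reiten; see \cite[Proposition 2.4]{AIR} and \cite[Lemma 2.6]{Pl}.
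 \item If $Z$ is $\tau$-regular, there is a nonempty open subset $U\subseteq H$ such that $X_p$ is isomorphic to a point of $Z$ for every $p\in U$. This is part of Plamondon's parametrization \cite[Theorem 1.2]{Pl}; see also \cite[Section 1.1 and Theorem 1.1]{BS}.
\end{enumerate}

\begin{theorem}\label{thm:components}
Let $Z\subseteq\rep(A,\dd)$ be a $\tau$-regular component with $c(Z)>0$ and generic $g$-vector $\sigma$. Then, for some $\mathbf 0\neq\bb\leq\dd$, the variety $\rep(A,\bb)$ has a brick component $W$ with $c(W)>0$ whose general point $B$ is stable for $\vartheta=(\dim B)\sigma-\sigma(B)\ell$. Moreover, $W$ contains infinitely many $\vartheta$-stable modules.
\end{theorem}

\begin{proof}
Take $U$ as in (F2). For $p\in U$ we have $\dim\Hom_A(X_p,\tau X_p)\geq h(Z)=c(Z)>0$, so $p$ is not rigid, by (F1). Theorem B thus provides infinitely many $\mu$-stable modules with dimension vector at most $\dd$.

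Infinitely many of them share a dimension vector $\bb$ and lie in one component $W$ of $\rep(A,\bb)$. These are $\vartheta$-stable by \eqref{eq:weight}. As stability is an open condition \cite{Ki}, the general point of $W$ is a $\vartheta$-stable brick. If $c(W)=0$, then $W$ is the closure of the orbit of a $\vartheta$-stable module $B$. The closed condition $\Hom_A(B,Y)\neq0$ then holds for all $Y\in W$, so every $\vartheta$-stable point of $W$ is isomorphic to $B$. This contradicts the choice of $W$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Under condition (ii) of Definition \ref{def:E}, apply Theorem \ref{thm:components}. Under condition (i), clearing denominators gives an integral weight $\sigma=[P_0]-[P_1]$ outside the fan. No $p\in H$ is then presilting, so none is rigid, by (c). Theorem B with $U=H$ shows that $P_0$ has infinitely many $\mu$-stable quotients. Their dimensions are bounded, so infinitely many of them share a dimension vector $\bb$. These are stable for the single weight \eqref{eq:weight}, and in particular they are bricks.
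\end{proof}

The proofs are now complete. The following remark is not needed for them.

\begin{remark}\label{rem:direct}
Theorem \ref{thm:components} can be proved without (F2), by replacing the line $p+tg$ of Lemma \ref{lem:rank} with a tangent vector to $Z$. Only the first paragraph of its proof changes. Suppose that there are only finitely many $\mu$-stable modules $B$ with dimension vector at most $\dd$. Choose $X\in Z$ general, so that it has a minimal presentation $p\in H$, satisfies $\dim\Hom_A(X,\tau X)=h(Z)$, and minimizes $\dim\Hom_A(-,B)$ on $Z$ for each of these $B$.

By Voigt's lemma \cite[Section 1.1]{Ga}, a tangent vector $\xi\in T_XZ$ defines a self-extension $X_\xi$ of $X$, on which an arrow $\alpha$ acts by $\left(\begin{smallmatrix}X_\alpha&\xi_\alpha\\0&X_\alpha\end{smallmatrix}\right)$, and the resulting linear map $T_XZ\to\Ext^1_A(X,X)$ has kernel $T_X\mathcal O_X$. Its rank is therefore at least $c(Z)$. On the other hand, $\Ext^1_A(X,M)$ embeds in $\coker p_M$, naturally in $M$, and $\dim\coker p_X=h(Z)=c(Z)$ by (F1). Hence the classes of the $X_\xi$ fill $\coker p_X$.

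Let $q\colon X\to B$ be an epimorphism with $B$ being $\mu$-stable. The linear system $fY_\alpha=B_\alpha f$ defining $\Hom_A(Y,B)$ has constant rank for $Y\in Z$ near $X$. By Cramer's rule, $q$ extends to a solution that depends regularly on $Y$. Its derivative $q'$ along $\xi$ satisfies $q\xi_\alpha+q'X_\alpha=B_\alpha q'$, so $(q,q')\colon X_\xi\to B$ is a homomorphism extending $q$. Thus the map $\coker p_X\to\coker p_B$ induced by $q$ is zero. It is also surjective, since $P_1$ is projective, and so $\coker p_B=0$. Lemma \ref{lem:induction} now makes $p$ rigid, contradicting $\dim\coker p_X=c(Z)>0$.
\end{remark}

\section{Example}

We illustrate the two lemmas on the algebra that appears, for another purpose, in \cite[Section 4]{MP}.

\begin{example}
Let $R=k[x,y]/(x,y)^2$, and let $A$ be the algebra whose modules are the linear maps $V=(\gamma\colon V_1\to V_2)$ from a vector space to an $R$-module. Its indecomposable projective modules are $P(1)=(k\hookrightarrow R)$ and $P(2)=(0\to R)$. Take $P_0=P(1)^2$ and $P_1=P(2)$. Then $H=R^2$ and $\sigma(V)=2\dim V_1-\dim V_2$, and for $p=(a,b)$ the map $p_V\colon V_1^2\to V_2$ sends $(v,w)$ to $a\gamma(v)+b\gamma(w)$.

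Let $p=(1,-z)$ with $0\neq z\in\rad R$. The cokernel $X_p=(k\oplus kz\hookrightarrow R)$ has slope $1/5$. It is not $\mu$-stable, because its submodule $L=(kz\xrightarrow{=}kz)$ has slope $1/2$. Multiplication by $z$ maps $X_p$ onto $L$, so the step in Lemma \ref{lem:induction} breaks $X_p$ into the two smaller quotients
\[
 L\qquad\text{and}\qquad B_z:=X_p/L=(k\hookrightarrow R/kz),
\]
both of which are $\mu$-stable. The map $p_L$ is surjective, whereas $p_{B_z}$ has rank $1$ and a target of dimension $2$. By Lemma \ref{lem:rank}, this rank cannot be maximal. Indeed, for $s\in\rad R\setminus kz$ and $t\neq0$, replacing $p$ by $p+t(0,s)$ raises it to $2$.

The annihilator of $R/kz$ is $kz$, so distinct lines in $\rad R$ give non-isomorphic modules $B_z$. We obtain a family of $\sigma$-stable bricks of dimension vector $(1,2)$, indexed by $\mathbb P^1(k)$.
\end{example}

\end{document}
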